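# A short proof of the Palm coupling theorem for determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Møller and O'Reilly proved that the reduced Palm process of a Hermitian determinantal point process can be obtained from the process by deleting at most one point. We give a short proof of the full theorem. It uses no stochastic domination theorem, no theory of negative dependence and no infinite-dimensional dilation. The main step is that Hall's marriage condition for the coupling is Bessel's inequality, applied to a determinant multiplied by an indicator function.

## 1. The theorem and its history

Let $\Lambda$ be a locally compact Polish space with a Radon measure $\nu$. A *determinantal point process* (DPP) with kernel $K$ is a simple point process on $\Lambda$ whose correlation functions with respect to $\nu$ are $\det[K(x_i,x_j)]_{i,j=1}^m$, $m\ge1$. We write $f\otimes f$ for the kernel $f(x)\overline{f(y)}$.

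We make the assumptions of Møller and O'Reilly [MO]. The kernel $K$ is Hermitian, locally square integrable and locally of trace class, and its restrictions to compact sets have spectrum in $[0,1]$. As in [MO], its pointwise values on a compact set $S$ are given by the spectral expansion

$$
K(x,y)=\sum_{k\ge0}\lambda_k\,e_k(x)\overline{e_k(y)},\qquad x,y\in S. \tag{1}
$$

Here $0\le\lambda_k\le1$, the $e_k$ are orthonormal in $L^2(S)$, and both depend on $S$. We need (1) only along one sequence of compact sets increasing to $\Lambda$. Section 4 shows that the result does not depend on this convention.

Let $X$ be the DPP with kernel $K$, and let $K(u,u)>0$. The reduced Palm process $X^u$ is the DPP with kernel

$$
K^u(x,y)=K(x,y)-\frac{K(x,u)K(u,y)}{K(u,u)};
$$

see [ST, Theorem 6.5].

**Theorem 1** (Møller–O'Reilly). *For every $u$ with $K(u,u)>0$ there is a coupling of $X$ and $X^u$ such that, almost surely, $X^u\subseteq X$ and $\xi_u=X\setminus X^u$ has at most one point. Moreover,*

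$$
\mathbb P(\xi_u\ne\emptyset)=\frac1{K(u,u)}\int_\Lambda|K(u,v)|^2\,d\nu(v),
$$

*and, given $\xi_u\neq\emptyset$, the point of $\xi_u$ has density $|K(u,\cdot)|^2/\|K(u,\cdot)\|_2^2$ with respect to $\nu$.*

### Previous results

Lyons [L1] proved, using exterior algebra, that nested projections on a discrete space give stochastically ordered DPPs. This was extended to ordered positive contractions and to general spaces in [BBL, G] and [L2, Theorem 3.8]. Goldman [G] obtained a coupling with $X^u\subseteq X$ when all local eigenvalues are less than $1$. For finite $\Lambda$, Pemantle and Peres [PP] obtained the one-point coupling from the strong Rayleigh property of [BBL]. As [MO] explains, the first version of [PP] also outlined the continuous case.

The proof in [MO] is the only complete proof of Theorem 1 that I know. It reduces the theorem to stochastic domination for finite-rank projections, which it quotes from [L2]. Tripathi [T] has given a simpler proof of that input, avoiding exterior algebra. The simplest previous route known to me is therefore [T] followed by the reduction in [MO].

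### What is new

The contribution is the proof, which replaces both the quoted input and the reduction.

| Step | Previous route | This paper |
|---|---|---|
| Basic coupling | A separate domination theorem, from [L2] or [T] | One application of Bessel's inequality (Lemmas 1 and 2) |
| Passage to projections | A block operator containing $\sqrt{K(I-K)}$, transported to $\ell^2$ by a unitary, and its DPP, which in general has infinitely many points | Truncate first, then add finitely many points |
| Identifying the Palm kernel | An eigenvector of the block operator, verified through four kernel identities | Rotate one vector in $\mathbb C^{n+1}$ |
| Limits | A tightness argument quoted from [G], then a separate gluing of conditional laws over compact sets | One closure lemma (Lemma 3), which needs no compatibility between couplings |

Several ingredients are borrowed. Lemma 1 is the classical Pauli bound on fermionic occupation numbers; see [C]. On finite sets, Aaronson [Aa] used max-flow min-cut to turn a unitary map into a coupling. Anari [An, Section 7] recently used the same principle to prove a parity version of stochastic covering for skew-determinantal measures. Adding points to obtain a projection is a finite form of the dilation in [L2].

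## 2. Standard tools

Let $\mathbf N$ be the Polish space of locally finite counting measures on $\Lambda$, with the vague topology. We identify simple counting measures with sets and write $\eta(h)=\int h\,d\eta$. Besides Prokhorov's theorem and Hadamard's inequality, we use three textbook facts.

**(A)** [HKPV, Lemma 4.5.1 and its proof] Let $E$ be a locally compact Polish space with a Radon measure, and let $\phi_1,\dots,\phi_m$ be orthonormal in $L^2(E)$. Then $|\det[\phi_i(x_j)]|^2/m!$ is a probability density on $E^m$. Under this density, $\{x_1,\dots,x_m\}$ is a DPP with kernel $\sum_k\phi_k\otimes\phi_k$.

**(B)** [K, Theorem 16.16] Point processes $Z_n$ converge in distribution to a point process $Z$ if $\mathbb Ee^{-Z_n(h)}\to\mathbb Ee^{-Z(h)}$ for every continuous, compactly supported $h\ge0$.

**(C)** Strassen's form of the marriage theorem [St, Theorem 11]. Let $Y,X$ be random elements of a Polish space $M$, and let $R\subseteq M^2$ be closed. For compact $A\subseteq M$, define the closed set $R[A]=\{b:(a,b)\in R\text{ for some }a\in A\}$. If

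$$
\mathbb P(Y\in A)\le\mathbb P(X\in R[A])\qquad\text{for all compact }A,
$$

then $Y$ and $X$ can be coupled so that $(Y,X)\in R$ almost surely. (The condition is often stated for open sets. It extends from compact to open sets by inner regularity.)

We apply (C) to the relation "add at most one point":

$$
R=\{(\eta,\zeta)\in\mathbf N^2:\ \zeta=\eta\ \text{ or }\ \zeta=\eta+\delta_x\text{ for some }x\in\Lambda\}.
$$

This relation is closed, because $(\eta,\zeta)\in R$ if and only if $0\le\zeta(h)-\eta(h)\le1$ for all continuous, compactly supported $h:\Lambda\to[0,1]$.

Write $L\lhd K$ if there are DPPs $Y$ and $X$ on one probability space, with kernels $L$ and $K$ respectively, such that $(Y,X)\in R$ almost surely. The first assertion of Theorem 1 is that $K^u\lhd K$.

## 3. The proof

**Lemma 1** (Pauli bound). *Let $(E,\mu)$ be $\sigma$-finite, let $\phi\in L^2(E)$ be a unit vector, and let $F\in L^2(E^{n+1})$ be antisymmetric. Then*

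$$
(n+1)\int_{E^n}\Big|\int_E\overline{\phi(t)}\,F(t,x)\,d\mu(t)\Big|^2d\mu^n(x)\le\|F\|^2 .
$$

*Proof.* For $0\le j\le n$, let $P_j$ be the orthogonal projection onto $\phi$ in the $j$th variable:

$$
(P_jF)(x_0,\dots,x_n)=\phi(x_j)\int_E\overline{\phi(t)}\,F(x_0,\dots,x_{j-1},t,x_{j+1},\dots,x_n)\,d\mu(t).
$$

If $i\ne j$, then $P_iP_jF=0$, because the symmetric function $\overline{\phi(s)\phi(t)}$ is integrated against a function antisymmetric in $(s,t)$. So the vectors $P_jF$ are pairwise orthogonal. By antisymmetry they have equal norms. Bessel's inequality now reads

$$
0\le\Big\|F-\sum_jP_jF\Big\|^2=\|F\|^2-(n+1)\|P_0F\|^2,
$$

which is the claim. ∎

**Lemma 2.** *Let $E$ be $\Lambda$ with finitely many isolated points of mass $1$ added, and let $\mu$ be the resulting measure. If $\phi_0,\dots,\phi_n$ are orthonormal in $L^2(E)$, then, as kernels restricted to $\Lambda$,*

$$
\sum_{k=1}^n\phi_k\otimes\phi_k\ \lhd\ \sum_{k=0}^n\phi_k\otimes\phi_k .
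$$

*Proof.* Put

$$
\Phi(x_1,\dots,x_n)=\frac{\det[\phi_i(x_j)]_{i,j=1}^n}{\sqrt{n!}},\qquad
\Psi(x_0,\dots,x_n)=\frac{\det[\phi_i(x_j)]_{i,j=0}^n}{\sqrt{(n+1)!}},
$$

with $\Phi=1$ if $n=0$. Expanding $\Psi$ along the column of $x_0$ and using orthonormality gives

$$
\Phi(x)=\sqrt{n+1}\int_E\overline{\phi_0(t)}\,\Psi(t,x)\,d\mu(t),\qquad x\in E^n. \tag{2}
$$

For a tuple $z$ of points of $E$, let $[z]=\sum_{j:\,z_j\in\Lambda}\delta_{z_j}\in\mathbf N$. Let $Y=[x]$ with $x$ drawn from the density $|\Phi|^2$, and let $X=[z]$ with $z$ drawn from the density $|\Psi|^2$. By (A), these are DPPs on $\Lambda$ with the two stated kernels.

Fix a compact set $A\subseteq\mathbf N$ and define

$$
F(z)=\Psi(z)\,\mathbf 1\{[z]\in R[A]\},\qquad z\in E^{n+1}.
$$

The indicator is symmetric, so $F$ is antisymmetric. If $[x]\in A$, then $[(t,x)]\in R[A]$ for every $t\in E$. For such $x$ we may therefore replace $\Psi$ by $F$ in (2). By Lemma 1,

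$$
\mathbb P(Y\in A)=(n+1)\int_{\{[x]\in A\}}\Big|\int_E\overline{\phi_0(t)}\,F(t,x)\,d\mu(t)\Big|^2d\mu^n(x)
\le\|F\|^2=\mathbb P(X\in R[A]).
$$

Now (C) gives the coupling. ∎

**Lemma 3.** *Let $L_n\lhd K_n$ be positive semidefinite kernels that converge pointwise to DPP kernels $L$ and $K$. Suppose that $L_n(x,x)$ and $K_n(x,x)$ are all bounded by one locally integrable function $w(x)$. Then $L\lhd K$.*

*Proof.* Let $(Y_n,X_n)\in R$ be the given couplings. Let $h\ge0$ be continuous with compact support, and put $q=1-e^{-h}$. Expanding the product $\prod_{x\in X_n}(1-q(x))$ gives

$$
\mathbb Ee^{-X_n(h)}=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Lambda^m}\det[K_n(x_i,x_j)]\,\prod_{i=1}^mq(x_i)\,d\nu^m .
$$

By Hadamard's inequality the determinant lies between $0$ and $\prod_iw(x_i)$, and $\sum_m(\int qw\,d\nu)^m/m!<\infty$. This justifies the expansion, for $K$ as well as for $K_n$, and allows dominated convergence. By (B), $X_n$ converges in distribution to the DPP with kernel $K$. Likewise $Y_n$ converges to the DPP with kernel $L$.

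The pairs $(Y_n,X_n)$ are thus tight. Any subsequential limit has the required marginals, and it is concentrated on $R$ because $R$ is closed. ∎

**Proof of Theorem 1.** Take a compact set $S\ni u$ on which (1) holds, and extend the $e_k$ by zero outside $S$. Let $K_n=\sum_{k=0}^n\lambda_k\,e_k\otimes e_k$, with $n$ large enough that $K_n(u,u)>0$. If the sum (1) is finite, simply take all its terms.

Add points $a_0,\dots,a_n$ of mass $1$ to $\Lambda$. The functions

$$
g_k=\sqrt{\lambda_k}\,e_k+\sqrt{1-\lambda_k}\,\mathbf 1_{\{a_k\}},\qquad 0\le k\le n,
$$

are orthonormal on the enlarged space. Choose a unitary matrix $U$ that maps the vector $(g_k(u))_{k=0}^n$ to $(\sqrt{K_n(u,u)},0,\dots,0)$, and put $\phi_j=\sum_kU_{jk}g_k$. The $\phi_j$ are again orthonormal, and $K_n=\sum_{j=0}^n\phi_j\otimes\phi_j$ on $\Lambda^2$. By the choice of $U$ we have $K_n(x,u)=\phi_0(x)\sqrt{K_n(u,u)}$, and hence

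$$
K_n^u=\sum_{j=1}^n\phi_j\otimes\phi_j\quad\text{on }\Lambda^2 .
$$

Lemma 2 gives $K_n^u\lhd K_n$.

Now apply Lemma 3 twice, with $w(x)=K(x,x)$. Letting $n\to\infty$ gives $K^u\mathbf 1_{S\times S}\lhd K\mathbf 1_{S\times S}$. These are the kernels of $X^u\cap S$ and $X\cap S$, and as pointwise limits they are positive semidefinite. Letting $S\uparrow\Lambda$ then gives $K^u\lhd K$.

Finally, since $\xi_u$ has at most one point, every relatively compact Borel set $B$ satisfies

$$
\mathbb P(\xi_u\cap B\ne\emptyset)=\mathbb EX(B)-\mathbb EX^u(B)=\int_B\frac{|K(u,v)|^2}{K(u,u)}\,d\nu(v).
$$

By monotone convergence, the first and last expressions agree for every Borel set $B$. Taking $B=\Lambda$ gives $\mathbb P(\xi_u\neq\emptyset)$. This probability is positive, since $\int_S|K(u,v)|^2d\nu(v)=\sum_k\lambda_k^2|e_k(u)|^2>0$. Dividing by it gives the conditional density. ∎

## 4. Complement: arbitrary rank-one differences

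The proof of Theorem 1 is complete. The same lemmas also give a statement about operators that does not refer to pointwise values of a kernel.

As usual, the DPP of a locally trace class operator $0\le K\le I$ is defined using any integral kernel such that $\int_BK(x,x)\,d\nu=\operatorname{tr}(\mathbf 1_BK\mathbf 1_B)$ for all relatively compact Borel sets $B$. Two such kernels agree almost everywhere on $\Lambda^2$ and $\nu$-almost everywhere on the diagonal, so they define the same process.

**Theorem 2.** *Let $0\le L\le K\le I$ be locally trace class operators on $L^2(\Lambda)$ with $K-L=\psi\otimes\psi$. Then $L\lhd K$, and the difference of the two processes has intensity $|\psi|^2$.*

*Proof.* Let $(b_k)_{k\ge1}$ be an orthonormal basis of $L^2(\Lambda)$. Put $f_0=\psi$ and $f_k=L^{1/2}b_k$ for $k\ge1$. Then, in the strong operator topology,

$$
L=\sum_{k\ge1}f_k\otimes f_k,\qquad K=\sum_{k\ge0}f_k\otimes f_k .
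$$

The function $w=\sum_{k\ge0}|f_k|^2$ satisfies $\int_Bw\,d\nu=\operatorname{tr}(\mathbf 1_BK\mathbf 1_B)$, so it is locally integrable. The analogous identity holds for $L$. Redefine all $f_k$ to be zero on the null set $\{w=\infty\}$. Both series of kernels then converge pointwise and are dominated by $\sqrt{w(x)w(y)}$. Their sums may therefore be taken as the kernels of $L$ and $K$. Let $L_n$ and $K_n$ be the partial sums over $k\le n$.

Define $T:\mathbb C^{n+1}\to L^2(\Lambda)$ by $Tc=\sum_{k=0}^nc_kf_k$. Since $TT^*=K_n\le I$, also $T^*T\le I$. Hence

$$
c\mapsto\big(Tc,\ (I-T^*T)^{1/2}c\big)
$$

is an isometry into $L^2(\Lambda)\oplus\mathbb C^{n+1}$. The images of the standard basis vectors are orthonormal extensions of $f_0,\dots,f_n$ to $\Lambda$ with $n+1$ points added. Lemma 2 gives $L_n\lhd K_n$, and Lemma 3 gives $L\lhd K$. The last assertion follows by subtracting intensities. ∎

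**Other versions of the kernel.** Let $K$ be any Hermitian version of the kernel with the diagonal convention above. Suppose only that $K(u,u)>0$ and that a DPP with kernel $K^u$ exists, as the statement of Theorem 1 presupposes. Put $\psi=K(\cdot,u)/\sqrt{K(u,u)}$.

Intensities are nonnegative, so $|\psi(x)|^2\le K(x,x)$ almost everywhere, and $K^u=K-\psi\otimes\psi$ is locally of trace class. A Hermitian, locally trace class kernel defines a DPP only if it is a positive contraction [So, Theorem 3]. Thus $\psi\otimes\psi\le K\le I$ on every compact set. It follows that $\psi\in L^2(\Lambda)$ and $0\le K^u\le K\le I$. Theorem 2 then gives the conclusion of Theorem 1 at $u$, the conditional statement being void if $\psi=0$.

Like the proof in [MO], our proof establishes existence only. It does not address the problem, posed there, of constructing the coupling explicitly.
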